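# Stabilizers in general position for arbitrary representations of simple algebraic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garibaldi and Guralnick proved that every irreducible representation of a simple algebraic group has a stabilizer in general position as a group scheme. In characteristic $p\ge5$ we settle the existence question for all representations, semisimple or not. A stabilizer in general position exists except for one explicit family of representations of $\mathrm{SL}_{2m+1}$, where it does not. In every characteristic we extend their theorem on modules of dimension greater than $\dim G$ to reducible modules, and we prove their conjecture on generically free subquotients.

## 1. Introduction

Let $k$ be algebraically closed of characteristic $p>0$. Modules are rational and finite-dimensional. Subgroups, kernels, stabilizers and intersections are scheme-theoretic. A $G$-module $V$ has a *stabilizer in general position* (s.g.p.) $S$ if $G_v$ is $G(k)$-conjugate to $S$ for all $v$ in a dense open subset of $V$. It is *generically free* if it has s.g.p. $1$.

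### Previous results

In characteristic zero every module for a reductive group has an s.g.p. (Richardson [Ri]). In positive characteristic this fails for some semisimple groups [GG, §5]. The best positive results I know of are the following.

* If $G$ is simple and $V$ is **irreducible**, an s.g.p. exists. This is due to Guralnick–Lawther [GL] for $k$-points and to Garibaldi–Guralnick [GG, Theorem 1.1] for group schemes. If also $\dim V>\dim G$ and the kernel is central, the s.g.p. is finite and its identity component lies in a torus.
* For reducible modules of simple groups there are criteria for generic freeness. It suffices to have a generically free irreducible subquotient [GG, §13]. Outside the special characteristics, it also suffices that $V$ be faithful and that $\dim V/V^{[\mathfrak g,\mathfrak g]}$ exceed an explicit bound [BGG, Corollary 15].
* For reductive $G$, an s.g.p. exists on $k$-points if the generic stabilizers are $G$-completely reducible (Martin [Mt, Corollary 1.5]).

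### New results

Passing to the simply connected cover does not affect the existence of an s.g.p., so we take simple groups to be simply connected. Write $M^{[r]}$ for the $r$-th Frobenius twist of $M$, and $V^{ss}$ for the direct sum of the composition factors of $V$.

If $p\ge5$, each nontrivial irreducible module is uniquely $L^{[r]}$ with $L$ having central kernel. We call $r$ its *level*. List the nontrivial composition factors of $V$, with multiplicity, as
$$L_1^{[r_1]},\dots,L_t^{[r_t]},\qquad r_1\le\dots\le r_t,\qquad r_{t+1}:=\infty .$$
Call $V$ **exceptional** if $G=\mathrm{SL}(W)$ with $\dim W=2m+1\ge7$, $t\ge3$, and the following hold after possibly interchanging $W$ and $W^*$:

1. $L_1\cong L_2\cong\wedge^2W^*$, and $L_3$ is $W^*$ or $W$.
2. $r_2<r_3<r_4$.
3. $d+\varepsilon\ge4$. Here $d=m$ if $L_3=W^*$ and $d=m-1$ if $L_3=W$, while $\varepsilon=1$ if $r_1<r_2$ and $\varepsilon=0$ otherwise.

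**Theorem A.** *Let $G$ be simple, let $p\ge5$, and let $V$ be any $G$-module.*

*(a) $V$ and $V^{ss}$ have the same generic stabilizers, in the sense of §2.*

*(b) $V$ has an s.g.p. if and only if $V$ is not exceptional.*

*(c) The actions of $G(k)$ and of $\mathfrak g$ on $V$ always have an s.g.p. That is, the groups $G_v(k)$ are conjugate for $v$ in a dense open set, and so are the Lie algebras $\mathfrak g_v$.*

So for $p\ge5$, irreducibility can simply be deleted from the existence theorem of [GG] unless $G$ has type $A_6,A_8,A_{10},\dots$. The obstruction in those types is a cross-ratio. The proof shows, for instance, that the $\mathrm{SL}_9$-module
$$\wedge^2W^*\oplus\wedge^2W^*\oplus (W^*)^{[1]}$$
has no s.g.p. in any positive characteristic. Part (a) is false for $p=3$, by the binary cubics in [GG, §2].

Call an irreducible module *large* if its kernel is central and its dimension exceeds $\dim G$. The next two theorems hold for every $p$.

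**Theorem B.** *Let $G$ be simple and suppose $V$ has a large composition factor $L$. Then $V$ has an s.g.p. It is finite, and its identity component lies in a torus. If $V^{ss}=L\oplus M$ and $G$ acts nontrivially on $M$, the s.g.p. is $S\cap\ker M$, where $S$ is the s.g.p. of $L$.*

**Theorem C.** *Let $G$ be smooth and affine with $G^\circ$ reductive. Let $V_0$ be the graded module of a filtration of $V$ by submodules. If the generic stabilizer of $V_0$ is finite of order $N$, then that of $V$ is finite of order at most $N$. If the former is also linearly reductive, then $V$ and $V_0$ have a common s.g.p.*

*In particular, a module with a generically free subquotient is generically free.*

The last sentence is the conjecture at the end of [GG, §13]. For $p=2,3$ we do not classify the modules that have no large composition factor.

The proofs take the irreducible case as input. For Theorem A(b) we add one summand at a time, as Elashvili [El] did in characteristic zero. The new point is that Frobenius twists make the stabilizer remember the whole chain of intermediate stabilizers.

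## 2. Generic points

Fix an algebraically closed field $\Omega$ of infinite transcendence degree over $k$. *Rational* means defined over $k$. A vector $v\in V_\Omega$ is *generic* if its coordinates are algebraically independent over $k$. Then $G_v\subset G_\Omega$ is a *generic stabilizer*. Conjugacy now means conjugacy under $\Omega$-points.

**Lemma 2.1.** *$V$ has s.g.p. $S$ if and only if its generic stabilizer is conjugate to $S_\Omega$.*

*Proof.* An equality $gG_vg^{-1}=S_\Omega$ holds over a finitely generated $k[V]$-subalgebra of $\Omega$, so it specializes over a dense open subset of $V$. Conversely, the set of $(g,u)$ with $gG_ug^{-1}=S$ is constructible. Its image in $V$, if dense, contains the generic point. ∎

Suppose that data depending on some of our generic vectors can be made rational by conjugation. The conjugating element can be chosen over the algebraic closure of the field those vectors generate, so the other vectors stay generic. In particular, if $M$ has s.g.p. $S$, the generic stabilizer of $G$ on $M\oplus M'$ is conjugate to that of $S$ on $M'$. We use this without comment.

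We say that $V$ and $V'$ have the *same generic stabilizers* if $G_v=G_{v'}$ for some generic $v$ and $v'$. Either module can then replace the other as a direct summand: choose the remaining vectors generic over $k(v,v')$. For smooth connected $G$, it suffices that $V$ and $V'$ have a common s.g.p. $S$. Indeed, after translating by a generic element of $G$, either generic stabilizer is $gSg^{-1}$ with $g$ generic.

A group $S$ is linearly reductive if and only if $S^\circ$ is diagonalizable and $S/S^\circ$ has order prime to $p$ (Nagata). This property passes to subgroups, quotients and extensions.

**Lemma 2.2.** *Let $P$ be an affine algebraic $k$-group that is smooth or linearly reductive. Every linearly reductive subgroup $S\subset P_\Omega$ is $P(\Omega)$-conjugate to a rational subgroup.*

*Proof.* We use Margaux's theorem [Mg]: if $\Gamma$ is a linearly reductive $k$-group and $Q$ is a smooth algebraic $k$-group, every homomorphism $\Gamma_\Omega\to Q_\Omega$ is conjugate to a rational one.

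If $P$ is smooth, this makes $S^\circ$ rational. If $P$ is linearly reductive, $S^\circ$ is already rational, being a subgroup of the diagonalizable group $P^\circ_\Omega$. Now apply the theorem to the constant group $S/S^\circ$ in $(N_P(S^\circ)/S^\circ)_{\rm red}$, and lift the conjugating element. ∎

Let $F^r:G\to G^{(r)}$ be the relative Frobenius, with kernel $G_{(r)}$. For $H\subset G_\Omega$ put $H[r]=(F^r)^{-1}(H^{(r)})$. Its ideal is generated by the $p^r$-th powers of the equations of $H$. Thus $H[r]$ increases with $r$, and the operation commutes with intersection and conjugation.

Raising the coordinates of a generic $v\in M_\Omega$ to the power $p^r$ gives a generic vector of $M^{[r]}$ with stabilizer $G_v[r]$. Hence, for $r_1\le\dots\le r_t$, the generic stabilizer of $\bigoplus M_j^{[r_j]}$ is
$$\bigcap_j H_j[r_j],\qquad H_j=G_{v_1}\cap\dots\cap G_{v_j},\tag{2.1}$$
where $(v_1,\dots,v_t)$ is generic in $\bigoplus M_j$.

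## 3. Irreducible modules

Let $G$ be simple. For classical $G$, let $W$ be the natural module. We use the following facts from [GG, Theorems 1.1, 1.2, 4.1, §3, Tables 3 and 4], which build on [GL] and [Lü]. For the spin modules see also [Ig] and [GG2].

**(I1)** A large module has a finite s.g.p. $S$ with $S^\circ$ in a torus. The group $S$ is linearly reductive except possibly in two situations:

* $p\le3$ and the centre of $G$ acts nontrivially.
* $G=\mathrm{SL}_n$ and, up to duality, the module is $W\otimes W^{[e]}$ or $W\otimes (W^*)^{[e]}$ with $e\ge1$. Then $S$ is the constant group $\mathrm{SU}_n(p^e)$ or $\mathrm{SL}_n(p^e)$, respectively.

**(I2)** Let $p\ge5$. Call a nontrivial irreducible module of level $0$ *small* if it is not large. Up to graph automorphisms, the small modules are as follows. The stabilizers are smooth and have their standard embeddings.

| $G$ | module | s.g.p. |
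|---|---|---|
| any | adjoint module $L(\tilde\alpha)$ | maximal torus |
| $\mathrm{SL}_n$ | $W,\ S^2W,\ \wedge^2W$ | stabilizer of a vector, or of a form of maximal rank |
| $\mathrm{SL}_6,\mathrm{SL}_7,\mathrm{SL}_8$ | $\wedge^3W$ | $\mathrm{SL}_3^2,\ G_2,\ \mathrm{PGL}_3$ |
| $\mathrm{Sp}_{2m}$, $m\ge2$ | $W,\ L(\varpi_2)$ | stabilizer of a vector, $\mathrm{SL}_2^m$ |
| $\mathrm{Sp}_6$ | $L(\varpi_3)$ | $\mathrm{SL}_3$ |
| $\mathrm{Spin}_n$, $n\ge7$ | $W$ | $\mathrm{Spin}_{n-1}$ |
| $\mathrm{Spin}_n$, $n=7,8,9,10$ | (half-)spin | $G_2,\ \mathrm{Spin}_7,\ \mathrm{Spin}_7,\ \mathrm{Spin}_7\ltimes\mathbb G_a^8$ |
| $\mathrm{Spin}_n$, $n=11,12,13,14$ | (half-)spin | $\mathrm{SL}_5,\ \mathrm{SL}_6,\ \mathrm{SL}_3^2,\ G_2^2$ |
| $G_2,F_4,E_6,E_7$ | dimension $7,26,27,56$ | $\mathrm{SL}_3,\ \mathrm{Spin}_8,\ F_4,\ E_6$ |

**Lemma 3.1.** *If $L$ is large with s.g.p. $S$, then $L\oplus M$ has s.g.p. $S\cap\ker M$.*

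*Proof.* A subgroup of $S_\Omega$ is generated by a subgroup of the diagonalizable group $S_\Omega^\circ$ and a subgroup of $S(k)$, so it is rational. A rational subgroup that fixes a generic vector of $M$ acts trivially on $M$. ∎

We record two elementary computations for $p\ne2$.

**(F1)** The stabilizer in $\mathrm O_n$ of a generic symmetric or alternating form is diagonalizable, because it centralizes a matrix with distinct eigenvalues.

**(F2)** For $\mathrm{Sp}_{2m}$, identify $\wedge^2W$ with the self-adjoint operators. A generic one has eigenplanes $P_1,\dots,P_m$ and stabilizer $K=\prod\mathrm{SL}(P_i)$. As a $K$-module,
$$\wedge^2W=k^m\oplus\bigoplus_{i<j}P_i\otimes P_j.$$
Fixing generic components in the $P_1\otimes P_j$ leaves a diagonal $\mathrm{SL}_2$, which acts on each other $P_i\otimes P_j$ as on $\mathfrak{gl}_2$. So the generic stabilizer of $K$ on $\wedge^2W$ is $\mathrm{SL}_2$ for $m=2$, a torus for $m=3$, and $\{\pm1\}$ for $m\ge4$. Its generic stabilizers on $W\oplus W$ and on $\wedge^2W\oplus W$ are trivial.

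## 4. Proofs of Theorems C and B

Choose a linear splitting $V=\bigoplus V^i$ such that the filtration consists of the sums $\bigoplus_{i\le j}V^i$. Multiplying the block $V^j\to V^i$ of the representation by $s^{j-i}$ defines an action on $\mathcal V=V\times\mathbb A^1$. Its fibre at $s=0$ is $V_0$. Over $s\ne0$ it is isomorphic to $V\times\mathbb G_m$.

**Lemma 4.1.** *If a linearly reductive $k$-subgroup $\Gamma$ is conjugate into the generic stabilizer of $V_0$, then it is conjugate into that of $V$.*

*Proof.* Choose the splitting to be $\Gamma$-stable. The closure of $G^\circ\cdot(V^\Gamma\times\mathbb A^1)$ is irreducible and properly contains the divisor $V_0$. So it equals $\mathcal V$. ∎

*Proof of Theorem C.* The first step adapts Popov's stability criterion [Po]. By Rosenlicht's theorem there is a dense invariant open set $U\subset V_0$ with finite stabilizers and a geometric quotient $U\to Q$. The reduced geometric generic fibre is an orbit with finite stabilizer, so it is affine. Hence the generic fibre is affine, and after shrinking $Q$ we may assume that $U$ is affine. Its complement is then empty or of pure codimension one. So $U=\{f\ne0\}$ for a semi-invariant polynomial $f$, of weight $\chi$ say.

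By geometric reductivity (Haboush), a power of $f$ lifts to a semi-invariant $\tilde f$ on $\mathcal V$. To see this, adjoin a variable $z$ of weight $\chi^{-1}$, lift a power $(fz)^e$ to an invariant in $k[\mathcal V][z]$, and take the coefficient of $z^e$.

In the affine variety $\{\tilde f\ne0\}$, the set $U$ and the set of points with infinite stabilizer are disjoint, closed and invariant. By geometric reductivity again, some invariant $h$ is $1$ on the first and $0$ on the second. Thus $U$ lies in an invariant affine open set $\mathcal X=\{\tilde f\ne0,\ h\neq0\}$ of $\mathcal V$ on which all stabilizers are finite.

A reductive group acting on an affine variety with finite stabilizers acts properly [MFK, Corollary 2.5, and the Appendix to Chapter 1 for $p>0$]. So the stabilizer group scheme is finite over $\mathcal X$, and the order of its fibres is upper semicontinuous. This gives the bound $N$.

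If the generic stabilizer of $V_0$ is also linearly reductive, then $V_0$ has an s.g.p. $\Gamma$ by Lemma 2.2. Lemma 4.1 and the bound on the order show that $\Gamma$ is an s.g.p. for $V$.

Finally, if a subquotient $V''/V'$ of $V$ is generically free, then so is $V_0=V'\oplus V''/V'\oplus V/V''$. ∎

*Proof of Theorem B.* Write $V^{ss}=L\oplus M$. If $G$ acts nontrivially on $M$, then $(\ker M)(k)$ is central, and so has order prime to $p$. Therefore $S\cap\ker M$ is linearly reductive. Apply Lemma 3.1 and Theorem C.

Suppose $M$ is trivial. If $S$ is linearly reductive, Theorem C applies again. If the centre acts nontrivially on $L$, then $V=L\oplus M$. By (I1), it remains to treat $G=\mathrm{SL}_n$ with either $S=\mathrm{SU}_n(q)$ and $n\mid q+1$, or $S=\mathrm{SL}_n(q)$ and $n\mid q-1$, where $q=p^e$.

In these cases $S$ has a subgroup of order prime to $p$ that is irreducible on $W$. For $n=2$ take the quaternion group. For $n\ge3$ take the monomial matrices of determinant one whose nonzero entries lie in $\mu_n$ and whose permutation is a power of a fixed $n$-cycle.

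By Lemma 4.1, the generic stabilizer $G_v$ of $V$ is irreducible on $W_\Omega$. Also $\mathfrak g_v=0$, by semicontinuity on $\mathcal V$, so $G_v$ is a constant finite group. Every irreducible representation of a finite group over $\Omega$ is realizable over $k$. Hence $G_v$ is conjugate to a rational subgroup. ∎

## 5. Proof of Theorem A(a)

Let $p\ge5$. A small module $L(\lambda)$ equals both the Weyl module $V(\lambda)$ and the induced module $H^0(\lambda)$, with two exceptions [Lü]. They are $L(\tilde\alpha)$ for $\mathrm{SL}_n$ with $p\mid n$, and $L(\varpi_2)$ for $\mathrm{Sp}_{2m}$ with $p\mid m$. Denote this module by $Y$ when it exists, and call the other small modules *regular*.

Let $X$ be $\mathfrak{gl}_n$, respectively the space of self-adjoint operators, and let $X_0$ be its trace-zero part. Then $V(\lambda)=X_0$, $H^0(\lambda)=X/k$ and $Y=X_0/k$.

**Lemma 5.1.** *The modules $X$, $X_0$, $X/k$ and $Y$ have a common s.g.p. The generic stabilizer of $Y\oplus Y$ is central.*

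*Proof.* A generic element $x$ of $X$ or $X_0$ has as centralizer a maximal torus, respectively $\mathrm{SL}_2^m$. Suppose $gxg^{-1}=x+c$ over some $\Omega$-algebra. If $\operatorname{tr}x\ne0$, traces of squares give $2c\operatorname{tr}x=0$. If $\operatorname{tr}x=0$, traces of cubes give $3c\operatorname{tr}x^2=0$. In both cases $c=0$, which proves the first claim.

The second claim follows from (F2) for $\mathrm{Sp}_{2m}$. For $\mathrm{SL}_n$ it holds because every root is a weight of $Y$. ∎

For $p\ge5$ and restricted $\lambda$, one has $H^1(G_{(1)},H^0(\lambda))=0$ unless $\lambda=p\varpi_\alpha-\alpha$ for a simple root $\alpha$ ([J1]; see also [BNP]). Such a weight has a coefficient $p-2\ge3$, whereas highest weights of small modules have coefficients at most $2$. Therefore
$$H^1(G_{(1)},L)=0\ \text{ for $L$ trivial or regular},\qquad H^1(G_{(1)},Y)=k.\tag{5.1}$$

Give the trivial module level $\infty$. By (5.1), $H^1(G_{(r)},k)=0$ for all $r$. So a module whose composition factors all have level at least $r$ is an $r$-th twist, and twisting does not change $\operatorname{Ext}^1_G$.

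**Lemma 5.2.** *Let $L$ be regular. Let $M$ be an irreducible module that has level greater than $r$ or is a twist of a small module. Then all extensions between $L^{[r]}$ and $M$ split.*

*Proof.* By duality it suffices to treat $\operatorname{Ext}^1_G(L^{[r]},M)$. Untwist until one of the two levels is $0$.

If exactly one level is $0$, inflation–restriction for $G_{(1)}$ and (5.1) give the vanishing, since $L$ is nontrivial. If both are $0$, then $M=L(\mu)$ is small and $H^0(\mu)/M$ is a trivial module. The vanishing then follows from $\operatorname{Ext}^1_G(V(\lambda),H^0(\mu))=0$ [J2, II.4.13]. ∎

Let $\rho$ be the smaller of two numbers: the least level of a twist of a large module in $V$, and the second least level, counted with multiplicity, of a twist of $Y$ in $V$. A number that does not exist is taken to be $\infty$.

By Lemma 5.2, $V=V'\oplus V''$, where $V'$ is the direct sum of all composition factors of level less than $\rho$ that are twists of regular modules. It suffices to show that $V''$ and $(V'')^{ss}$ have a common s.g.p. The module $V''$ has at most one factor of level less than $\rho$, and such a factor is a twist of $Y$.

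*Case 1: there is no such factor.* If $\rho=\infty$, then $V''$ is trivial. Otherwise $V''=U^{[\rho]}$, where $U$ has a large factor or two factors $Y$. The generic stabilizer of $U^{ss}$ is finite. If it is linearly reductive, apply Theorem C.

If it is not, then by Lemma 5.1, (I1) and the proof of Theorem B, the only nontrivial factor $L$ of $U$ is one of the tensor products in (I1). On $G_{(1)}$, the module $L$ is a sum of copies of $W$ or of $W^*$. So $H^1(G,L)=H^1(G,L^*)=0$ by (5.1), and $U$ is semisimple.

*Case 2: there is a factor $Y^{[s]}$ with $s<\rho$.* Let $N$ be the common kernel of the other composition factors of $V''$. We claim that $(V'')^{ss}$ has s.g.p. $N\cap S_Y[s]$, where $S_Y$ is the s.g.p. of $Y$, and that $H^1(N,k)=0$.

This is clear if $\rho=\infty$, when $N=G$. Otherwise write $(V'')^{ss}=Y^{[s]}\oplus M^{[\rho]}$, where $M$ has a summand that is large or is $Y$. For generic $(y,u)\in Y\oplus M$, the group $G_y\cap G_u$ is central by Lemmas 3.1 and 5.1. It is therefore rational and acts trivially on $M$. So
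$$G_y[s]\cap G_u[\rho]\subset(G_y\cap G_u)[\rho]\subset N,$$
which gives the asserted s.g.p. Also $N=(\ker M)[\rho]$ with $\ker M$ central. So $N/G_{(\rho)}$ is diagonalizable and $H^1(N,k)=0$. This proves the claim.

Since $G_{(s+1)}\subset N$, inflation–restriction and (5.1) give $\dim H^1(N,Y^{[s]})\le1$.

Let $D$ be an $N$-module with one factor $Y^{[s]}$, all other factors trivial, and no trivial direct summand. Let $D'$ be its smallest submodule with trivial quotient. Then $D^N\subset D'$, $D'/D^N\cong Y^{[s]}$, and $D'$ has no nonzero trivial quotient. As $Y$ is self-dual, $D'$ is either $Y^{[s]}$ or its unique nonsplit extension by $k$. In either case $\dim H^1(N,D')\le1$, and $D/D'$ embeds in this space. So there are at most four possibilities for $D$.

The $s$-th twists of $X$, $X_0$, $X/k$ and $Y$ are four such modules, because $X/k\cong X_0^*$ has no nonzero $G_{(1)}$-fixed vector. Hence $V''|_N$ is one of them plus a trivial module.

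By Lemma 5.1, for generic $v\in V''$ the group $N_v$ is conjugate to $N\cap S_Y[s]$. If $\rho=\infty$ we are done. Otherwise $N$ is finite, and Theorem C gives $|G_v|\le|N_v|$. So $G_v=N_v$. ∎

## 6. Pencils of alternating forms

In this section $p$ is arbitrary, $G=\mathrm{SL}(W)$ and $\dim W=2m+1\ge5$. Call a chain of subgroups or subalgebras *rigid* if one conjugation makes all its terms rational. Here and in §7 we may conjugate in $\mathrm{SL}(W)$ by elements of $\mathrm{GL}(W)$.

Let $(\omega,\omega',u)$ be generic, where $\omega,\omega'\in\wedge^2W^*$ and $u$ is a covector or a vector. Put $d=m$ in the first case and $d=m-1$ in the second. Let $H_1\supset H_2\supset H_3$ be the successive stabilizers.

**Lemma 6.1.**

*(1) The $H_i$ are smooth, $H_2\cong\mathbb G_a^{2m}$, and $(H_1,H_2)$ is rigid.*

*(2) The stabilizer in $H_2$ of a third generic form is trivial. So is the stabilizer in $H_3$ of a further generic vector or covector.*

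*(3) Consider $(H_2,H_3)$ with $\varepsilon=0$, or $(H_1,H_2,H_3)$ with $\varepsilon=1$. The chain is rigid if $d+\varepsilon\le3$. If $d+\varepsilon\ge4$, even its chain of Lie algebras is not rigid.*

*Proof.* (1) We use Kronecker's normal form. Let $R_j$ be the space of forms of degree $j$ in $x,y$. Put $E=R_m^*$ and $W=E\oplus R_{m-1}$. For $0\ne\ell\in R_1$ set
$$\omega_\ell\big((\alpha,a),(\beta,b)\big)=\alpha(\ell b)-\beta(\ell a).$$
The radical of $\omega_\ell$ is spanned by evaluation at the zero of $\ell$. These radicals form a rational normal curve in $\mathbb P(E)$.

Let $g\in\mathrm{GL}(W)$, with entries in any $k$-algebra, fix $\omega_x$ and $\omega_y$. It preserves each radical, so it acts on $E$ by a scalar $c$. It then acts on $W/E$ by $c^{-1}$, and $\det g=c$.

If $c=1$, then $g-1$ is a map $R_{m-1}\to R_m^*$, that is, a bilinear form $B$ on $R_{m-1}\times R_m$. Invariance says $B(a,\ell b)=B(b,\ell a)$. On monomials, this says that $B(a,b)=h(ab)$ for some $h\in R_{2m-1}^*$. Write $T_h$ for the corresponding operator $g-1$.

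So the stabilizer in $G$ is $U=\{1+T_h\}\cong\mathbb G_a^{2m}$. The orbit of $(\omega_x,\omega_y)$ has dimension $2\dim\wedge^2W^*$ and is dense. We may therefore take $(\omega,\omega')=(\omega_x,\omega_y)$. Then $H_2=U$ and $H_1=\mathrm{Sp}_{2m}\ltimes\operatorname{Hom}(W/\operatorname{rad}\omega,\operatorname{rad}\omega)$.

The element $u$ gives a generic $f\in R_d$, by restriction to $E$ or projection to $W/E$. Then $H_3=\{1+T_h: h(fR_{2m-1-d})=0\}$, which is a vector group.

(2) The group $U$ acts trivially on $E$, and $E/\operatorname{rad}\omega$ is Lagrangian. The stabilizer in $H_1$ of a third form is $gUg^{-1}$ with $g\in H_1$ generic. Since $E+gE=W$, it meets $U$ trivially. For the second claim, two coprime binary forms of degrees at most $m$ generate an ideal containing $R_{2m-1}$.

(3) Mark on $\mathbb P^1$ the $d$ zeros of $f$, and also the zero of $x$ if $\varepsilon=1$. These points determine the chain, equivariantly for the action of $\mathrm{GL}(R_1)$ on $W$. If there are at most three, they can be moved to rational points.

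Conversely, the Hankel operator $T_h$ has rank one exactly when $h$ is a nonzero multiple of an evaluation. So the operators of rank one form a rational normal curve $C\cong\mathbb P^1$ in $\mathbb P(\operatorname{Lie}H_2)$. The zeros of $f$ are the points of $C\cap\mathbb P(\operatorname{Lie}H_3)$. The zero of $x$ is the unique point of $C$ whose image in $W$ is killed by $\operatorname{Lie}H_1$.

If a conjugate of the chain of Lie algebras were rational, the conjugate curve and its marked points would be rational. Their cross-ratios would then lie in $k$. This is impossible for $d+\varepsilon\ge4$, as $f$ is generic. ∎

## 7. Chains of stabilizers

Let $p\ge5$. A list of modules $(M_1,\dots,M_t)$ determines the chain $H_1\supset\dots\supset H_t$ of (2.1). Call the list *good* if this chain is rigid and each $H_j$ is smooth or linearly reductive. The following rules hold for modules of a smooth group.

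**(R1)** To prove a list good, we may replace a term by the sequence of its direct summands, in any order, and drop trivial terms. This only refines the chain.

**(R2)** If $(M_1,\dots,M_j)$ is good and $(M_{j+1},\dots,M_t)$ is good for $H_j$, then the whole list is good.

**(R3)** If $(M_1,\dots,M_j)$ is good and $H_{j+1}$ is linearly reductive, then the whole list is good. This follows by applying Lemma 2.2 repeatedly.

**(R4)** If one of $M_1,M_2$ has an s.g.p. with a dense orbit on the projective space of the other, then $(H_1,H_2)$ is rigid. Indeed, $G_v$ depends only on the line through $v$.

A *pencil list* is a list for $\mathrm{SL}_{2m+1}$, $m\ge3$, that begins, up to duality, with $\wedge^2W^*,\wedge^2W^*$ and then $W$ or $W^*$.

**Proposition 7.1.** *For simple $G$, every list of small modules other than a pencil list is good. A pencil list of small modules with $t\ge4$ has $H_4=1$.*

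We prove the first assertion by induction on $\dim G$. By (R3) we may truncate the list and assume:

**(∗)** $H_t$ is not linearly reductive.

Then no subcollection of the terms, in any order, has linearly reductive generic stabilizer. In particular the adjoint module does not occur. By (I2), every weight of every $M_j$ pairs with every coroot to give at most $2$ in absolute value.

Call a proper simple subgroup $K\subset G$ *admissible* if it is not of type $A_l$ with $l\ge6$, and each of its coroots is a coroot of $G$ or a sum of two coroots of $G$. The coroot condition holds for subsystem subgroups. It also holds for the standard inclusions $C_m\subset A_{2m-1}$, $B_{l-1}\subset D_l$, $F_4\subset E_6$, $G_2\subset B_3$ and the diagonal $A_2\subset A_2A_2$, whenever the larger group is a subsystem subgroup of $G$.

**(R5)** If $K$ is admissible, every list of $K$-summands of the $M_j$ is good for $K$.

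To see this, pass to the simply connected cover of $K$. Weights pair with its coroots to give at most $4<p$, so all composition factors are restricted. By Theorem A(a) and (R1), we may assume that the terms are irreducible. The initial run of small terms is good by induction. A restricted large module has linearly reductive s.g.p. by (I1), so (R3) finishes the argument.

### Groups not of type A

If $H_1$ is simple, it is admissible by (I2), and (R2) and (R5) apply. Three cases remain.

*The group is $\mathrm{Sp}_{2m}$, and $M_1$ is $W$ or $L(\varpi_2)$.* Replace each $L(\varpi_2)$ by $\wedge^2W$. It cannot occur together with $L(\varpi_3)$, since its restriction to $\mathrm{SL}_3\subset\mathrm{Sp}_6$ has an adjoint summand. By (∗) and (F2), the possible lists with $t\ge2$ are
$$(W,W,\dots),\quad (W,L(\varpi_3),\dots),\quad (W,\wedge^2W),\quad(\wedge^2W,W),$$
and $(\wedge^2W,\wedge^2W)$ with $m=2$.

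Rule (R4) applies to the first two terms of each displayed list. The group $H_2$ is respectively $\mathrm{Sp}_{2m-2}$, $\mathrm{SL}_2$, $\mathbb G_a^m$ and $\mathbb G_a^m$. The first two of these are admissible, so all four lists are good. In the last case $\mathrm{SL}_2^2$ has a dense orbit on $\mathbb P(P_1\otimes P_2)$ and $H_2=\mathrm{SL}_2$, so this list is also good.

*The group is $\mathrm{Spin}_{13}$ or $\mathrm{Spin}_{14}$, and $M_1$ is (half-)spin.* Either half-spin module of $\mathrm{Spin}_{14}$ restricts to $G_2\times G_2$ as $(k\oplus k^7)\otimes(k\oplus k^7)$. The stabilizer of a generic matrix $a\in k^7\otimes k^7$ embeds in the stabilizer of $aa^{\mathsf T}$ in $\mathrm O_7$. By (F1) and (∗), there is no second spin term. The same follows for the subgroup $\mathrm{Spin}_{13}$.

So all later terms are $W$, which is a direct sum of modules for the separate factors of $H_1$. The chain is a segment of $G_2^2\supset\mathrm{SL}_3^2\supset\mathrm{SL}_2^2$. It is rigid factor by factor, since $G_2$ has a dense orbit on $\mathbb P(k^7)$ and $\mathrm{SL}_3$ has one on $\mathbb P(k^3\oplus k^{3*})$.

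*The group is $\mathrm{Spin}_{10}$, and $M_1$ is half-spin.* If $M_2=W$, then (R4) applies, because $\mathrm{Spin}_9$ has a dense orbit on $\mathbb P(M_1)$. The group $H_2=\mathrm{Spin}_7$ is admissible.

Suppose $M_2$ is half-spin. Let $P^\pm=JU^\pm$ be opposite parabolic subgroups whose Levi factor $J$ has derived group $\mathrm{Spin}_8$. The s.g.p.s of $M_1$ and $M_2$ can be taken to be $K_1U^+$ and $K_2U^-$. Here $K_1,K_2\cong\mathrm{Spin}_7$ are the stabilizers in $\mathrm{Spin}_8$ of nonisotropic vectors in the $8$-dimensional modules $M_1^{U^+}$ and $M_2^{U^-}$.

A generic element of $G$ lies in $U^+JU^-$. So after conjugation, $H_1=K_1U^+$ and $H_2=K_1\cap gK_2g^{-1}$ with $g\in J$ generic. Thus $H_2\supset\dots\supset H_t$ is the chain of $K_1$ for the list $(M_2^{U^-},M_3,\dots,M_t)$. It is good by (R5), and conjugation by $K_1$ preserves $H_1$.

### The group $\mathrm{SL}(W)$, $\dim W=n$

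Call $W$, $S^2W$, $\wedge^2W$ (for $n\ge4$) and $\wedge^3W$ (for $n=6,7,8$), and their duals, *linear*, *symmetric*, *alternating* and *cubic* respectively. For $n=2$, identify $W^*$ with $W$.

**Step 1: the initial run of linear terms contains both $W$ and $W^*$.** Let $w$ and $\phi$ be the first vector and the first covector. Make the decomposition $W=\langle w\rangle\oplus W'$ rational, where $W'=\ker\phi$.

Restrict the other terms to $G'=\mathrm{SL}(W')$ and split them into small modules. Order the summands of $\wedge^2W$ as $(W',\wedge^2W')$, those of $\wedge^3W$ as $(\wedge^3W',\wedge^2W')$, and dually. The result is not a pencil list. By induction it is good, and all $H_j\cap G'$ can be made rational by an element of $G'$.

Once both $w$ and $\phi$ have appeared, $H_j\subset G'$. Each earlier $H_j$ is the pointwise stabilizer of a subspace $E\ni w$ of $W$, or dually. It is smooth, and $E$ is the fixed space of $H_j\cap G'$. So it is rational too.

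From now on, the initial run of linear terms contains only one of $W$ and $W^*$, or is empty.

**Step 2: there is at most one nonlinear term.** If there is none, the chain is determined by a flag and the list is good. Otherwise let $x$ be the generic element of the nonlinear term.

We use the classical fact that the upper triangular group has dense orbits on $S^2W^*$ and on $\wedge^2W^*\oplus W^*$. The first statement is Gram–Schmidt. For the second, take dual bases $e_i,x_i$ and the point $(\sum x_i\wedge x_{i+1},\,x_1)$. Suppose an upper triangular matrix fixes this point and $x_1,\dots,x_i$. Then it fixes $e_i$, and so by contraction it fixes $x_{i+1}$. The stabilizer is therefore trivial, and the group and the space have equal dimension.

(a) *Suppose $x$ is a nondegenerate form on $W$ or $W^*$, or $x$ is cubic with $n=7,8$.* Then $W\cong W^*$ for $G_x$. Changing the terms after $x$, we may assume that all linear terms are of one kind. The chain then depends only on $x$ and a generic flag. For forms, it is rigid by the fact above.

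For the cubic with $n=7$, (∗) allows at most two linear terms, and $G_2$ has a dense orbit on flags consisting of a line in a plane. For $n=8$, $W$ is the adjoint module of $\mathrm{PGL}_3$, so (∗) allows none.

The stabilizers from $x$ onward are special orthogonal groups, symplectic groups, vector stabilizers in symplectic groups, $G_2$, $\mathrm{SL}_3$ or $\mathrm{PGL}_3$. All are smooth.

(b) *Suppose $x$ is alternating and $n$ is odd.* By duality let $x\in\wedge^2W^*$. The stabilizer of $x$ and a generic covector $\phi$ is $\mathrm{Sp}(\ker\phi)$, for which $W\cong W^*$. So we may assume that all linear terms are covectors, or that at most one is. The chain then depends only on a flag and a point of $\wedge^2W^*\oplus W^*$, so it is rigid.

The stabilizers from $x$ onward are groups as in (a), or semidirect products of these with $\operatorname{Hom}(W/(E+\operatorname{rad}x),\operatorname{rad}x)$, where $E$ is the span of the vectors so far. They are smooth.

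(c) *Suppose $x$ is cubic and $n=6$.* Then $G_x=\mathrm{SL}(W_1)\times\mathrm{SL}(W_2)$ with $W=W_1\oplus W_2$. By duality we may assume that all covectors come after $x$. The stabilizer in $\mathrm{SL}_3$ of three generic vectors, three generic covectors, or two of each is trivial. So, extending the list if necessary, there are one vector and two covectors, or two vectors and one covector.

In the first case the chain depends only on the $W_i$, a vector in each $W_i$, and a flag in each $W_i^*$. The group $\mathrm{GL}(W_i)$ has a dense orbit on such pairs.

In the second case let $w,w'$ be the vectors in order, and let $\phi=\phi_1+\phi_2$ be the covector, with $\phi_i\in W_i^*$. The chain is unchanged if we rescale each $\phi_i$ or replace $w'$ by $aw'+bw$ with $a\ne0$. So we may assume
$$\phi_1(w)=\phi_2(w)=\phi_2(w')=1,\qquad \phi_1(w')=0.$$
Complete the components of $w,w'$ to a basis of $W_i$ using a vector of $\ker\phi_i$. In this basis all the data are rational.

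The stabilizers after $x$ are products of the smooth groups $\mathrm{SL}_2\ltimes\mathbb G_a^2$, $\mathrm{SL}_2$ and $\mathbb G_a$.

**Step 3: there are at least two nonlinear terms, not all alternating.** A symmetric term, or a cubic term with $n=7,8$, has s.g.p. inside $\mathrm{SO}_n$. By (F1) and (∗), it cannot occur with another such term or with an alternating term. So $n=6$ and there is a cubic term, with s.g.p. $K=\mathrm{SL}(W_1)\times\mathrm{SL}(W_2)$. As $K$-modules,
$$\begin{aligned}
\wedge^3W&=(W_1\otimes W_2^*)\oplus(W_1^*\otimes W_2)\oplus k^2,\\
S^2W&=(W_1\otimes W_2)\oplus S^2W_1\oplus S^2W_2,\\
\wedge^2W&=(W_1\otimes W_2)\oplus W_1^*\oplus W_2^*.
\end{aligned}$$
In each line, $K$ has a dense orbit on the projective space of the first summand, and a generic vector of that summand has as stabilizer a diagonal subgroup $\Delta\cong\mathrm{SL}_3$.

In the first two lines, the remaining summands cut $\Delta$ down to a diagonalizable group. In the third they cut it down to $\mathrm{SL}_2$, and a linear term would then give $1$. So the list consists of one cubic term and some alternating terms.

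If $M_1$ is alternating, then $H_1=\mathrm{Sp}_6$ is admissible. If $M_1$ is cubic, apply (R2) and (R1) to reach the admissible group $\Delta$.

**Step 4: there are at least two nonlinear terms, all alternating.** By duality, let the first one give $\omega\in\wedge^2W^*$.

(a) *Suppose $n$ is even.* If $M_1$ is alternating, then $H_1=\mathrm{Sp}_n$ is admissible. Otherwise, by (F2) and (∗), the list consists of one linear term $u$ followed by two alternating terms. The chain depends only on $u$, $\omega$ and the eigenplanes $P_i$. These are rational in a suitable basis, because $u$ has a nonzero component in each plane. The stabilizers are smooth, and the last is $\mathbb G_a^{n/2}$.

(b) *Suppose $n=2m+1$ and some term gives $\pi\in\wedge^2W$.* The support $W_0$ of $\pi$ is complementary to $\operatorname{rad}\omega$. The stabilizer of $(\omega,\pi)$ is $\prod\mathrm{SL}(P_i)\subset\mathrm{Sp}(W_0)$. Linear terms restrict to it as $W_0\oplus k$, and alternating terms as $\wedge^2W_0\oplus W_0$.

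By (F2) there is at most one further term, and it is linear, giving $u$. As in (a), a suitable basis makes $\omega$, the $P_i$ and $u$ rational, and the stabilizers are smooth.

(c) *Suppose $n=2m+1$ and all alternating terms are $\wedge^2W^*$.* By Lemma 6.1(2), there are exactly two, giving $\omega,\omega'$, and at most one linear term, giving $u$.

If there is no $u$, use Lemma 6.1(1). If $u$ comes last, then $m=2$, as we do not have a pencil list, and Lemma 6.1(3) applies. Otherwise $\omega'$ comes last, and $(M_1,M_2)$ is good by Step 2. If $u$ is a covector, then $H_2=\mathrm{Sp}_{2m}$ is admissible.

Finally, let $u$ be a vector. Put $\phi=\omega'(u,\cdot)$ and $W_0=\ker\phi$, so that $u\in W_0$. Choose $e\in\operatorname{rad}\omega$ with $\phi(e)=1$. Define $y\in W_0$ by $\omega(\cdot,y)=\omega'(\cdot,e)$ on $W_0$.

Given $\phi$, the pair $(\omega'|_{W_0},y)$ is generic subject to $u\in\operatorname{rad}(\omega'|_{W_0})$ and $\omega(u,y)=1$. So $W_0$ is a sum of eigenplanes $P_1,\dots,P_m$ with $u\in P_1$, and all components $y_i$ of $y$ are nonzero. An element of $H_2$ fixes $\omega'$ exactly when it fixes $e$ and $y$ and preserves each $P_i$.

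Choose $z_i\in P_i$ with $\omega(z_i,y_i)=1$ and $z_1=u$. In the basis $e,z_i,y_i$, the data $\omega,u,e,y,P_i$ are rational, and $H_3\cong\mathbb G_a^{m-1}$. This completes the induction.

For the last assertion of the proposition, note that the exclusions in Steps 3 and 4 did not depend on the order of the terms. They show that no pencil list of length four satisfies (∗). So $H_4$ is linearly reductive. It lies in the unipotent group $H_2$, so it is trivial. ∎

## 8. Proof of Theorem A(b) and (c)

By part (a), we may assume $V=\bigoplus L_j^{[r_j]}$. Let $(H_j)$ be the chain of $(L_1,\dots,L_t)$. By (2.1), the generic stabilizer is $G_v=\bigcap H_j[r_j]$.

**Suppose the list is not a pencil list.** We show that the chain is rigid, so that $V$ has an s.g.p. If $L_1$ is large, then $H_1$ can be made rational by (I1), and all later terms are central by Lemma 3.1. If $L_1$ is small, the initial run of small terms is good by Proposition 7.1, and all terms after that run are central by Lemma 3.1. Central subgroups are rational, so the chain is rigid in both cases.

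**Suppose it is a pencil list.** If $t\ge4$, then $H_4=1$. This is Proposition 7.1 when $L_4$ is small. When $L_4$ is large, $H_4$ is central and unipotent. Hence, with $G_{(\infty)}=G$,
$$G_v=H_1[r_1]\cap H_2[r_2]\cap H_3[r_3]\cap G_{(r_4)}.$$
There is an s.g.p. in each of the following cases.

* If $r_2=r_3$, interchange $L_2$ and $L_3$. The new list is not a pencil list.
* If $r_3=r_4$, the third term is redundant, and Lemma 6.1(1) applies.
* If $d+\varepsilon\le3$, Lemma 6.1(3) applies. The first term is redundant when $\varepsilon=0$.

In the remaining case $V$ is exceptional. Let $j\in\{2,3\}$, or let $j=1$ if $\varepsilon=1$. Then $r:=r_j<r_{j+1}$, so
$$H_j\cap G_{(r+1)}\subset G_v\subset H_j[r].$$
Since $H_j$ is smooth, $F^r(G_v)$ lies between $H_j^{(r)}$ and its first Frobenius kernel. Therefore
$$\operatorname{Lie}F^r(G_v)=(\operatorname{Lie}H_j)^{(r)}.$$
A subspace is rational exactly when its Frobenius twist is. So an element conjugating $G_v$ to a rational subgroup would make all these $\operatorname{Lie}H_j$ rational. This contradicts Lemma 6.1(3), and proves (b).

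This non-existence argument uses only (2.1) and §6. It therefore applies to the $\mathrm{SL}_9$-module of the introduction for every $p$.

For (c), we have $G_v(\Omega)=H_t(\Omega)$ and $\mathfrak g_v=\operatorname{Lie}H_j$, where $j$ is the number of indices with $r_i=0$ and $H_0=G$. Each $H_i$ is the generic stabilizer of $L_1\oplus\dots\oplus L_i$. This module is not exceptional, since all its levels are $0$. By (b), each $H_i$ is individually conjugate to a rational subgroup. Specializing as in Lemma 2.1 gives (c). ∎

## References

[BGG] T. C. Burness, S. Gerhardt, R. M. Guralnick, *Topological generation of simple algebraic groups*, arXiv:2108.06592.

[BNP] C. P. Bendel, D. K. Nakano, C. Pillen, *Extensions for Frobenius kernels*, J. Algebra 272 (2004).

[El] A. G. Elashvili, *Canonical form and stationary subalgebras of points of general position for simple linear Lie groups*, Funct. Anal. Appl. 6 (1972).

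[GG] S. Garibaldi, R. M. Guralnick, *Generic stabilizers for simple algebraic groups*, Michigan Math. J. 72 (2022), 343–387; arXiv:2105.09486.

[GG2] S. Garibaldi, R. M. Guralnick, *Spinors and essential dimension*, Compos. Math. 153 (2017); arXiv:1601.00590.

[GL] R. M. Guralnick, R. Lawther, *Generic stabilizers in actions of simple algebraic groups*, arXiv:1904.13375.

[Ig] J.-I. Igusa, *A classification of spinors up to dimension twelve*, Amer. J. Math. 92 (1970).

[J1] J. C. Jantzen, *First cohomology groups for classical Lie algebras*, Progr. Math. 95, Birkhäuser, 1991.

[J2] J. C. Jantzen, *Representations of Algebraic Groups*, 2nd ed., AMS, 2003.

[Lü] F. Lübeck, *Small degree representations of finite Chevalley groups in defining characteristic*, LMS J. Comput. Math. 4 (2001).

[MFK] D. Mumford, J. Fogarty, F. Kirwan, *Geometric Invariant Theory*, 3rd ed., Springer, 1994.

[Mg] B. Margaux, *Vanishing of Hochschild cohomology for affine group schemes and rigidity of homomorphisms between algebraic groups*, Doc. Math. 14 (2009).

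[Mt] B. Martin, *Generic stabilisers for actions of reductive groups*, Pacific J. Math. 279 (2015); arXiv:1506.02607.

[Po] V. L. Popov, *Stability criteria for the action of a semisimple group on a factorial manifold*, Math. USSR-Izv. 4 (1970).

[Ri] R. W. Richardson, *Principal orbit types for algebraic transformation spaces in characteristic zero*, Invent. Math. 16 (1972).
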